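\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{rmq}{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lemme}[defn]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tA}{\widetilde{\mathrm{A}}_2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\tri}[1]{\langle #1\rangle}

\title{Large families of triangle presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $q$ a power of $4$, we construct $2^{(1/48-o(1))q^3}$ quasi-isometry classes of groups acting simply transitively on the vertices of residually Desarguesian exotic $\tA$-buildings of order $q$. The exponent is optimal up to a factor $O(\log q)$, and the previous lower bound had an exponent linear in $q$. The construction also gives such groups with non-Desarguesian links, for infinitely many orders. A second argument improves the previous bound for every sufficiently large prime power.
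\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cartwright, Mantero, Steger and Zappa \cite{CMSZ1,CMSZ2} showed that a type-rotating group acting simply transitively on the vertices of an $\tA$-building is described by a finite object, called a triangle presentation. They listed these objects in orders $2$ and $3$, and gave arithmetic examples in every prime power order. A building is \emph{exotic} if it is not a Bruhat--Tits building. Cocompact lattices in exotic $\tA$-buildings are non-linear \cite{BCL} and just infinite \cite{BFL}, and they are conjectured to be virtually simple. It is natural to ask how many of them there are, and which projective planes occur as their links.

Let $N(q)$ be the number of quasi-isometry classes of groups acting simply transitively on the vertices of an exotic $\tA$-building of order $q$ whose links are Desarguesian. The main theorem of Lou\'e \cite{Loue}, which starts from a presentation studied by Herron \cite{Herron}, is a bound of the form
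\[ \log_2 N(q)\geq q/3-O(\log q). \]
For square $q$, Lou\'e also exhibits $2^{(1/3+o(1))q^{3/2}}$ triangle presentations, without sorting them into quasi-isometry classes \cite[Proposition 5.1]{Loue}. For lattices that are regular on panels \cite{Essert,Witzel}, Radu \cite{Radu2} proved that the number of exotic buildings grows super-exponentially. Those examples come from orderings of Singer difference sets, so there are $2^{O(q\log q)}$ of them.

Our main result determines $\log N(q)$ up to a logarithmic factor when $q$ is a power of $4$.

\begin{introthm}\label{A}
Let $q=4^k$ with $k=3$ or $k\geq5$. Then
\[ N(q)\geq\frac{2^{t(q)}-1}{q^9},\qquad\text{where}\quad t(q)=\frac{q(q-16)}{16}\left(\frac{q-1}{3}-\left\lceil\frac{\sqrt q}{3}\right\rceil\right). \]
As $k\to\infty$, we have
\[ \left(\tfrac1{48}-o(1)\right)q^3\leq\log_2N(q)\leq(6+o(1))\,q^3\log_2q. \]
\end{introthm}

For instance $N(64)>2^{3400}$, whereas the bound of \cite{Loue} is smaller than $1$ in this order.

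In 1986, Kantor asked for an $\tA$-building with finite non-Desarguesian links and a cocompact lattice. Radu \cite{Radu1} found one by a computer search, with the Hughes plane of order $9$ as its link. We know of no earlier infinite family. Our construction provides one, because it does not need the plane to be defined over a field.

\begin{introthm}\label{B}
Let $q=4^k$, where $k$ is not a power of $2$. There is an $\tA$-building with a group acting simply transitively on its vertices, all of whose links are isomorphic to a non-Desarguesian twisted field plane of order $q$. As $q\to\infty$ through these orders, such groups form at least $2^{(1/48-o(1))q^3}$ quasi-isometry classes.
\end{introthm}

We do not obtain a cubic exponent in the other orders, but we do improve on \cite{Loue} in all large ones. For prime orders the gain is only in the constant of the exponent.

\begin{introthm}\label{C}
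Let $q=p^e$ be a sufficiently large power of a prime $p$. Then
\[ \log_2N(q)\geq\begin{cases}7q/12-O(\sqrt q)&\text{if } e=1,\\ q^2/(30p)\geq q^{3/2}/30&\text{if } e\geq2.\end{cases} \]
\end{introthm}

Two ideas are taken from \cite{Loue}. The first is that a triangle presentation can be modified independently on the cosets of a subgroup (Proposition 3.5 there). The second is the use of a cube root of unity acting on a parabola in a unipotent group (Theorem 5.4 there). In \cite{Loue} the second idea gives complexes whose link is only the affine part of a plane, and these are not buildings. The new step is to complete such a structure to a triangle presentation of the whole plane, by exchanging the lines assigned to $q$ affine points with those assigned to $q$ points at infinity. In characteristic $2$ this disturbs only $O(q^2)$ cosets and leaves about $q^3/48$ independent choices.

Section \ref{sec:gen} explains how to pass from a count of presentations to a count of quasi-isometry classes, and proves the upper bound. Section \ref{sec:semi} constructs triangle presentations from a presemifield together with a suitable set of $q$ points. Section \ref{sec:lat} provides these data and proves Theorems \ref{A} and \ref{B}. Section \ref{sec:other} proves Theorem \ref{C}.

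\section{Generalities on triangle presentations}\label{sec:gen}

Let $\Pi$ be a projective plane of order $q$, with point set $P$ and collineation group $\Col(\Pi)$. Put $n=q^2+q+1$, and let $\lambda$ be a bijection from $P$ to the set of lines. If $y\in\lambda(x)$, we call the pair $(x,y)$ an \emph{arc} and write $x\to y$.

\begin{defn}
A \emph{triangle presentation} compatible with $\lambda$ is a set $T\subseteq P^3$, invariant under cyclic permutation of the coordinates, such that for $x,y\in P$ the number of $z$ with $(x,y,z)\in T$ is $1$ if $x\to y$ and $0$ otherwise.
\end{defn}

We write $\tri{x,y,z}$ for the cyclic class of $(x,y,z)$ and call it a \emph{triangle}. It \emph{covers} the pairs $(x,y)$, $(y,z)$ and $(z,x)$, with the convention that $\tri{x,x,x}$ covers $(x,x)$ once. So a triangle presentation is a set of triangles that covers every arc exactly once and covers nothing else.

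We use two known results.

\begin{theo}[{\cite[Theorem 3.4]{CMSZ1}}]\label{cmsz}
Let $T$ be a triangle presentation compatible with $\lambda$, and let
\[ \Gamma_T=\langle a_x\ (x\in P)\mid a_xa_ya_z=1\ \text{ for }(x,y,z)\in T\rangle. \]
The complex $\Delta_T$ with vertex set $\Gamma_T$ and chambers $\{\gamma,\gamma a_x,\gamma a_xa_y\}$, for $\gamma\in\Gamma_T$ and $x\to y$, is an $\tA$-building. The group $\Gamma_T$ acts simply transitively on its vertices. The link of $\gamma$ is identified with the incidence graph of $\Pi$ by $\gamma a_y\mapsto y$ and $\gamma a_x^{-1}\mapsto\lambda(x)$.
\end{theo}

\begin{theo}[{\cite[Theorem III]{KW}, extending \cite{KL}}]\label{qi}
Two thick locally finite $\tA$-buildings that are quasi-isometric are isometric after rescaling, and hence isomorphic.
\end{theo}

So $\Gamma_T$ and $\Gamma_{T'}$ are quasi-isometric if and only if $\Delta_T\cong\Delta_{T'}$.

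\begin{rmq}
An isomorphism of buildings need not respect the labelling of the edges by generators. Already in order $2$, inequivalent presentations can give the same building \cite{CMSZ2}. For this reason we do not use \cite[Proposition 2.10]{Loue}, and we bound the number of presentations of a given building directly.
\end{rmq}

For $x\in P$, define the \emph{gluing map} $\beta^T_x$ by
\[ \beta_x^T(y)=\lambda(z)\qquad\text{for }(x,y,z)\in T. \]
It is a bijection from the points of $\lambda(x)$ to the lines through $x$. The vertex $a_xa_y=a_z^{-1}$ is the point $y$ in the link of $a_x$, and it is the line $\beta_x^T(y)$ in the link of $1$. The gluing maps determine $T$.

The types of the vertices of $\Delta_T$ are given by the homomorphism $\Gamma_T\to\Z/3\Z$, $a_x\mapsto1$. Orient every edge from $\gamma$ to $\gamma a_x$. An isomorphism $\Delta_T\to\Delta_{T'}$ permutes the types, so it either preserves all orientations or reverses all of them. In the first case we call it \emph{direct}.

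\begin{lemme}\label{iso}
Let $T$ and $T'$ be compatible with $\lambda$, and suppose that there is a direct isomorphism $\Delta_T\to\Delta_{T'}$. Then there are collineations $f$ and $f_x$ $(x\in P)$ of $\Pi$ such that $f_x(\lambda(x))=\lambda(fx)$ and
\begin{equation}\label{glue}
\beta^{T'}_{fx}\circ f_x=f\circ\beta^T_x\qquad\text{on }\lambda(x).
\end{equation}
\end{lemme}

\begin{proof}
By vertex transitivity we may assume that the isomorphism sends $1$ to $1$. It induces a collineation $f$ between the links of $1$, so it sends $a_x$ to $a_{fx}$. It also induces a collineation $f_x$ from the link of $a_x$ to the link of $a_{fx}$. In these two links the vertex $1$ is the line $\lambda(x)$, respectively $\lambda(fx)$, which gives the first assertion. For $y\in\lambda(x)$, the image of $a_xa_y$ is the point $f_x(y)$ in the link of $a_{fx}$ and the line $f(\beta_x^T(y))$ in the link of $1$. This is \eqref{glue}.
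\end{proof}

The next lemma is a form of Radu's local criterion for exoticity \cite[Theorem C]{Radu2}; see also \cite[Proposition 4.9]{Loue}.

\begin{lemme}\label{bt}
If $\Pi=\PG(2,q)$ and $\Delta_T$ is a Bruhat--Tits building, then every $\beta_x^T$ is induced by a semilinear map.
\end{lemme}

\begin{proof}
The building is that of $\mathrm{PGL}_3(D)$ for a division algebra $D$ over a local field \cite[Chapter 28]{Weiss}. Let $\pi$ be a uniformizer of $D$. The ends of any edge are represented by lattices $L,L'\subseteq D^3$ such that $L\pi\subset L'\subset L$ and $L/L'$ has dimension $2$ over the residue field. The chambers containing this edge correspond to the one-dimensional subspaces of $L/L'$.

The link of $[L]$ is the incidence graph of $L/L\pi$, of which $L/L'$ is a quotient. The link of $[L']$ is the incidence graph of $L'\pi^{-1}/L'$, of which $L/L'$ is a subspace. So the two links put the same projective line structure on this set of chambers. By the fundamental theorem of projective geometry, the identifications of both links with the incidence graph of $\Pi$ are semilinear, possibly after passing to the dual space. The lemma follows.
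\end{proof}

\begin{defn}
A set $\mathcal T$ of triangle presentations compatible with $\lambda$ is \emph{anchored} if, for all $T,T'\in\mathcal T$ and $x\in P$, the maps $\beta_x^T$ and $\beta_x^{T'}$ agree on more than $\sqrt q+1$ points.
\end{defn}

\begin{prop}\label{count}
Let $\mathcal T$ be a set of triangle presentations compatible with $\lambda$.
\begin{enumerate}
\item The groups $\Gamma_T$, $T\in\mathcal T$, form at least $|\mathcal T|/(2|\Col(\Pi)|^{n+1})$ quasi-isometry classes.
\item If $\Pi=\PG(2,q)$ and $\mathcal T$ is anchored, then $N(q)\geq(|\mathcal T|-1)/q^9$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{qi}, the members of $\mathcal T$ in one quasi-isometry class fall into at most two classes under direct isomorphism of their buildings. Fix $T$ in one of these smaller classes. By \eqref{glue}, every $T'$ in it is determined by the $n+1$ collineations $f,f_x$. This proves (1).

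For (2), note that an element of $\PGaL_2(q)$ fixing three points of the projective line is conjugate to a field automorphism. Hence a non-trivial element of $\PGaL_2(q)$ fixes at most $\sqrt q+1$ points. Since $\mathcal T$ is anchored, we obtain for $T',T''\in\mathcal T$:
\begin{equation}\label{rigid}
\text{if }(\beta_x^{T''})^{-1}\beta_x^{T'}\in\PGaL_2(q)\text{ for all }x\in P,\text{ then }T'=T''.
\end{equation}
By Lemma \ref{bt}, at most one member of $\mathcal T$ therefore gives a Bruhat--Tits building.

Now suppose that $T'$ and $T''$ satisfy \eqref{glue} with the same $T$ and the same $f$, and with collineations $f'_x$ and $f''_x$ respectively. Then $(\beta_{fx}^{T''})^{-1}\beta_{fx}^{T'}$ is the restriction of $f_x''(f_x')^{-1}$ to $\lambda(fx)$, so $T'=T''$ by \eqref{rigid}. Thus a quasi-isometry class accounts for at most $2|\PGaL_3(q)|$ members of $\mathcal T$. For $q=p^e$ this number is less than $2eq^8\leq q^9$.
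\end{proof}

\begin{prop}\label{upper}
Up to isomorphism, at most $(2n)^{(3q+5)n}$ groups act simply transitively on the vertices of an $\tA$-building of order $q$. In particular $\log_2N(q)\leq(6+o(1))q^3\log_2q$.
\end{prop}

\begin{proof}
Identify such a group with the vertex set, and let $A$ be the set of the $2n$ neighbours of $1$. The building is simply connected. So the group is generated by $A$, with one defining relation $aa'=1$ for each $a\in A$, and one defining relation of length $3$ for each of the $(q+1)n$ chambers containing $1$. There are at most $(2n)^{2n+3(q+1)n}$ presentations of this shape.
\end{proof}

\section{Triangle presentations from presemifields}\label{sec:semi}

We begin with two lemmas on covering a coset by triangles. Let $G$ be a group, and let $u,v,w\in G$ be distinct, pairwise commuting elements with $uvw=1$. Let $C$ be a left coset of a subgroup $H$ containing them. By the \emph{pairs of $C$} we mean the pairs $(g,gs)$ with $g\in C$ and $s\in\{u,v,w\}$. For $g\in C$, put
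\[ U(g)=\tri{g,gu,guv},\qquad D(g)=\tri{g,gv,guv}. \]
The first lemma is the mechanism of \cite[Proposition 3.5]{Loue}.

\begin{lemme}\label{flip}
The sets $\{U(g):g\in C\}$ and $\{D(g):g\in C\}$ are distinct, and each covers every pair of $C$ exactly once.
\end{lemme}

\begin{proof}
Each of these triangles covers one pair for each of the steps $u,v,w$. More precisely:
\begin{itemize}
\item $(g,gu)$ is covered by $U(g)$ and $D(gv^{-1})$ only;
\item $(g,gv)$ is covered by $U(gu^{-1})$ and $D(g)$ only;
\item $(guv,g)$ is covered by $U(g)$ and $D(g)$ only.
\end{itemize}
The two sets differ because $gu\neq gv$.
\end{proof}

\begin{lemme}\label{cut}
Suppose that $(i,j)\mapsto u^iv^j$ is an isomorphism $(\Z/4\Z)^2\to H$, and let $o\in C$. Consider the triangles
\[ U(ou^iv^j)\quad(0\leq i<j\leq3),\qquad D(ou^iv^j)\quad(0\leq j<i\leq3). \]
They do not cover the twelve pairs $(os^l,os^{l+1})$ with $s\in\{u,v,w\}$ and $0\leq l\leq3$. They cover each of the other $36$ pairs of $C$ exactly once.
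\end{lemme}

\begin{proof}
Let $g=ou^iv^j$ with $0\leq i,j\leq3$. We use the list in the previous proof.

Consider $(g,gu)$. If $j\geq1$, then $U(g)$ is selected when $i<j$, and $D(gv^{-1})$ is selected when $i\geq j$. So exactly one of them is selected. If $j=0$, then $gv^{-1}=ou^iv^3$ and neither is selected. By symmetry, $(g,gv)$ is covered once if $i\geq1$, and is not covered if $i=0$. Finally, $(guv,g)$ is covered once if $i\neq j$, and is not covered if $i=j$. The three exceptional cases are the twelve listed pairs.
\end{proof}

Write $\F_4=\{0,1,\omega,\omega^2\}$.

\begin{defn}
An \emph{admissible algebra} of order $q$ is an $\F_4$-vector space $K$ with $q\geq4$ elements and an $\F_4$-bilinear product $*$, such that $*$ has no zero divisors and $s\mapsto s*s$ is a bijection of $K$. The product need not be associative, commutative or unital.
\end{defn}

Fix an admissible algebra $K$. Like every finite presemifield, it defines a projective plane $\Pi(K)$ of order $q$; see \cite{HP}. The points are the elements of $K\times K$, one point $m_a$ for each $a\in K$, and a point $\infty$. The lines are
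\[ \{(b,a*b+c):b\in K\}\cup\{m_a\},\qquad V_a=(\{a\}\times K)\cup\{\infty\},\qquad L_\infty=\{m_a:a\in K\}\cup\{\infty\}, \]
for $a,c\in K$.

We use the classical description of such a plane by a relative difference set (see \cite{Zhou} for the commutative case). Make $G=K\times K$ into a group by
\[ (a,y)(b,z)=(a+b,\ y+z+a*b), \]
and write $\bar s=(s,0)$ for $s\in K$. For $g=(a,y)$, the set
\[ \ell(g)=\{g\bar s:s\in K\}\cup\{m_a\} \]
is the line with parameters $a$ and $c=y+a*a$. Hence $\ell$ is a bijection from $G$ to the set of lines not through $\infty$.

For $s\neq0$, put $H_s=\F_4s\times\F_4(s*s)$. Bilinearity shows that $H_s$ is an abelian subgroup of order $16$, and it depends only on the subspace $\F_4s$. Let $u=\bar s$, $v=\overline{\omega s}$ and $w=\overline{\omega^2s}$. Then
\[ u^2=(0,s*s),\qquad v^2=(0,\omega^2(s*s)),\qquad uvw=\big((1+\omega+\omega^2)s,\ (\omega+\omega^2+\omega^3)(s*s)\big)=1. \]
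So $u$ and $v$ have order $4$ and generate $H_s$, and Lemmas \ref{flip} and \ref{cut} apply to every left coset of $H_s$.

We call such a coset a \emph{cell} of \emph{direction} $\F_4s$. There are $(q-1)/3$ directions and $q^2/16$ cells in each direction. Every pair $(g,g\bar s)$ with $s\neq0$ is a pair of exactly one cell, namely $gH_s$.

\begin{defn}
Let $h:K\to K$ be a map, and put $o_a=(a,h(a))$ and $O=\{o_a:a\in K\}$. We say that $h$ is \emph{sparse} if no cell contains two points of $O$.
\end{defn}

Since $o_a^{-1}o_{a+s}=(s,\ h(a)+h(a+s)+a*s)$, the map $h$ is sparse if and only if
\begin{equation}\label{sparse}
h(a)+h(a+s)+a*s\notin\F_4(s*s)\qquad\text{for all }a\in K\text{ and }s\neq0.
\end{equation}

Assume that $h$ is sparse. Define a bijection $\lambda$ from points to lines by
\[ \lambda(g)=\ell(g)\ \ (g\in G\setminus O),\qquad\lambda(o_a)=V_a,\qquad\lambda(m_a)=\ell(o_a),\qquad\lambda(\infty)=L_\infty. \]
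Call a cell \emph{free} if it is disjoint from $O$. In each direction exactly $q$ cells meet $O$, so $q(q-16)/16$ cells are free.

\begin{prop}\label{main}
For each free cell, choose one of the two sets of triangles of Lemma \ref{flip}. Together with the following triangles, they form a triangle presentation compatible with $\lambda$:
\begin{enumerate}
\item[(a)] $\tri{x,x,x}$ for every point $x$;
\item[(b)] $\tri{\infty,m_a,o_a}$ for $a\in K$;
\item[(c)] $\tri{m_a,\ o_a\bar s,\ o_a\bar s^{\,2}}$ and $\tri{o_a,\ o_a\bar s^{\,2},\ o_a\bar s^{\,3}}$ for $a\in K$ and $s\neq0$;
\item[(d)] for each cell containing a point $o\in O$, the twelve triangles of Lemma \ref{cut}.
\end{enumerate}
In particular, at least $2^{q(q-1)(q-16)/48}$ triangle presentations are compatible with $\lambda$.
\end{prop}

\begin{proof}
We have $o_a\bar s^{\,2}=(a,h(a)+s*s)$. Since squaring is bijective, this point runs exactly once through $(\{a\}\times K)\setminus\{o_a\}$ as $s$ runs through $K\setminus\{0\}$. Reading off the points of each line $\lambda(x)$ then gives the following list of arcs, without repetition:
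\begin{enumerate}
\item[(i)] $x\to x$ for every point $x$;
\item[(ii)] $\infty\to m_a$, \ $m_a\to o_a$ \ and \ $o_a\to\infty$, for $a\in K$;
\item[(iii)] $m_a\to o_a\bar s$, \ $o_a\bar s^{\,2}\to m_a$ \ and \ $o_a\to o_a\bar s^{\,2}$, for $a\in K$ and $s\neq0$;
\item[(iv)] $g\to g\bar s$, for $g\in G\setminus O$ and $s\neq0$.
\end{enumerate}
The triangles (a) and (b) cover exactly the arcs (i) and (ii), once each. Since $\bar s^{\,4}=1$, the triangles (c) cover each arc (iii) once, and apart from these they cover exactly the pairs
\begin{equation}\label{nine}
(o_a\bar s^{\,l},\ o_a\bar s^{\,l+1})\qquad(a\in K,\ s\neq0,\ l=1,2,3).
\end{equation}
It remains to treat the arcs (iv), which we do one cell at a time.

All pairs of a free cell are arcs of type (iv), and none of them occurs in \eqref{nine}. The chosen triangles cover each of them once.

Now let $C$ be a cell of direction $\F_4s$ that meets $O$. By sparseness, $C\cap O$ is a single point $o$. So the arcs of type (iv) belonging to $C$ are all the pairs of $C$ except the three pairs $(o,o\bar t)$, $t\in\F_4s\setminus\{0\}$. The pairs \eqref{nine} belonging to $C$ are the nine pairs $(o\bar t^{\,l},o\bar t^{\,l+1})$ with $l=1,2,3$, each occurring once. These $3+9$ pairs are the twelve pairs omitted in Lemma \ref{cut}. The triangles (d) cover each of the remaining $36$ once.

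Different choices give different presentations by Lemma \ref{flip}, and there are $q(q-1)(q-16)/48$ free cells.
\end{proof}

\section{Construction of exotic $\tA$-lattices}\label{sec:lat}

Theorems \ref{A} and \ref{B} will follow from Proposition \ref{main} and the next statement.

\begin{theo}\label{exist}
Let $q=4^k$. There is an admissible algebra $K$ of order $q$ with a sparse map, such that
\begin{enumerate}
\item $\Pi(K)$ is Desarguesian, if $k=3$ or $k\geq5$;
\item $\Pi(K)$ is non-Desarguesian, if $k$ is not a power of $2$.
\end{enumerate}
\end{theo}

Suppose first that $q=r^d$, where $r\geq4$ is a power of $4$ and $d\geq3$ is odd. Let $\Tr$ and $\Nm$ be the trace and norm from $\F_q$ to $\F_r$. For $\alpha\in\F_q$ with $\Nm(\alpha)\neq\Nm(\alpha+1)$, let $K_\alpha$ be $\F_q$ with the product
\[ a*b=\alpha a^rb+(\alpha+1)ab^r. \]
For $\alpha\neq0,1$, this is one of Albert's twisted fields \cite{Albert}, up to isotopy.

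\begin{prop}\label{twisted}
The algebra $K_\alpha$ is admissible and has a sparse map of the form $h(a)=ca^{r+1}$.
\end{prop}

\begin{proof}
The product is $\F_r$-bilinear. If $a*b=0$ with $a,b\neq0$, taking norms gives $\Nm(\alpha)=\Nm(\alpha+1)$, which is excluded. We have $s*s=s^{r+1}$. Since $d$ is odd, $q-1\equiv-2\pmod{r+1}$. So the odd number $r+1$ is prime to $q-1$, and squaring is bijective.

The element $\alpha^r+\alpha+1$ has trace $1$, so it is non-zero. Hence $q-q/r$ elements $\xi\in\F_q$ satisfy
\[ \Tr\big((\alpha^r+\alpha+1)\xi^r\big)\neq0. \]
As $q-q/r>r$, we may choose such a $\xi$ outside $\F_r$. Put $\delta=\xi+\xi^r\neq0$ and $c=\alpha+\xi^r/\delta$. Then $\Tr(\delta)=0$, while
\[ \Tr(c\delta)=\Tr(\alpha\xi+\alpha\xi^r+\xi^r)=\Tr\big((\alpha^r+\alpha+1)\xi^r\big)\neq0. \]
Let $s\neq0$ and write $a=ts$. Using $\alpha+c=\xi^r/\delta$ and $\alpha+c+1=\xi/\delta$, we get
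\[ \frac{h(a)+h(a+s)+a*s}{s*s}=(\alpha+c)t^r+(\alpha+c+1)t+c=\frac{(\xi t)^r+\xi t+c\delta}{\delta}. \]
If this were an element $\tau$ of $\F_4\subseteq\F_r$, then multiplying by $\delta$ and taking traces would give $\Tr(c\delta)=\tau\Tr(\delta)=0$. This is false, so \eqref{sparse} holds.
\end{proof}

The following fact is due to Albert \cite{Albert}. We include a proof for our normalization.

\begin{lemme}\label{nondes}
The plane $\Pi(K_\alpha)$ is Desarguesian for $\alpha=1$, and non-Desarguesian for $\alpha\neq0,1$.
\end{lemme}

\begin{proof}
For $\alpha=1$ we have $a*b=a^rb$, and the lines are those of $\PG(2,q)$.

Let $\alpha\neq0,1$, and consider a homology with centre $(0,0)$ and axis $L_\infty$. It normalizes the group of translations of $K\times K$, so it is additive. It fixes every line through $(0,0)$, so it has the form $(b,z)\mapsto(Xb,Yz)$, where
\[ Y(a*b)=a*Xb\qquad\text{for all }a,b. \]
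Write the additive map $Y$ as $\sum_\varphi y_\varphi\varphi$, where $\varphi$ runs over the automorphisms of $\F_q$. Let $\sigma$ be the automorphism $x\mapsto x^r$, and note that $\sigma^2\neq1$.

Field automorphisms are linearly independent, so we may compare the coefficients of $\psi(a)$ on the two sides. For $\psi\neq1,\sigma$ this gives
\[ y_{\psi\sigma^{-1}}\,\psi\sigma^{-1}(\alpha b)+y_\psi\,\psi(\alpha+1)\,\psi\sigma(b)=0\qquad\text{for all }b, \]
and hence $y_{\psi\sigma^{-1}}=y_\psi=0$. In particular, $\psi=\sigma^2$ gives $y_\sigma=0$. So $Y$ is multiplication by a scalar $y$. The coefficient of $\sigma(a)$ now gives $Xb=yb$, and the coefficient of $a$ gives $y^r=y$. Thus there are at most $r-1$ such homologies, whereas a Desarguesian plane has $q-1$.
\end{proof}

When $k$ is a power of $2$, the algebras $K_\alpha$ are not available. We then use the field itself, together with a theorem of Haxell \cite{Haxell}: if the vertices of a finite graph of maximum degree at most $m\geq1$ are partitioned into classes of size at least $2m$, then some independent set meets every class.

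\begin{prop}\label{field}
Let $q=4^k$ with $k\geq6$. The field $\F_q$ with its usual product is admissible and has a sparse map.
\end{prop}

\begin{proof}
Admissibility is clear. In this proof $\Tr$ is the trace from $\F_q$ to $\F_2$. Let $W$ be the orthogonal complement of $\F_4$ for the non-degenerate $\F_2$-bilinear form $\Tr(xy)$. The form is alternating on $W$, because $\Tr(x^2)=\Tr(x)=0$ there. Its radical on $W$ is $W\cap\F_4$, so its rank on $W$ is at least $2k-4\geq8$.

The $8\times8$ matrix over $\F_2$ with zeros on the diagonal and ones elsewhere is alternating, and it is its own inverse. Non-degenerate alternating forms of the same dimension are isometric. So there exist $c_1,\dots,c_8\in W$ with $\Tr(c_ic_j)=1$ for all $i\neq j$. No $c_i$ lies in $\F_4$, since $\F_4$ is orthogonal to $W$.

We look for $h$ of the form $h(a)=c_{i(a)}a^2$, with $i(a)\in\{1,\dots,8\}$. Let $a\neq b$, and put $i=i(a)$ and $j=i(b)$. Condition \eqref{sparse} for $s=a+b$ says that, for every $\tau\in\F_4$,
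\[ Aa^2+ab+Bb^2\neq0,\qquad\text{where }A=c_i+\tau+1\text{ and }B=c_j+\tau. \]
If $i\neq j$, then $\Tr(AB)=\Tr(c_ic_j)+\Tr(\tau^2+\tau)=1$. So this quadratic form has no non-trivial zero, and the condition holds. If $i=j$, the form equals $(a+b)(Aa+Bb)$. The condition then fails only when
\begin{equation}\label{ratio}
b=\frac{c_i+\tau+1}{c_i+\tau}\,a\qquad\text{for some }\tau\in\F_4.
\end{equation}
This relation between $a$ and $b$ is symmetric, as one sees by replacing $\tau$ with $\tau+1$.

Form a graph on $\F_q\times\{1,\dots,8\}$ by joining $(a,i)$ to $(b,i)$ whenever $a\neq b$ and \eqref{ratio} holds. It has maximum degree at most $4$. By Haxell's theorem, some independent set meets every class $\{a\}\times\{1,\dots,8\}$. Choosing $(a,i(a))$ in this set gives a sparse map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
For (1), use Proposition \ref{field} if $k\geq6$. If $k\in\{3,5\}$, use Proposition \ref{twisted} and Lemma \ref{nondes} with $r=4$ and $\alpha=1$.

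For (2), let $d\geq3$ be an odd divisor of $k$, and put $r=4^{k/d}$. Let $j$ generate $\F_q^\times$, and take $\alpha=1/(1+j)$. Then $\alpha\neq0,1$ and $\Nm(\alpha+1)/\Nm(\alpha)=\Nm(j)\neq1$. Apply Proposition \ref{twisted} and Lemma \ref{nondes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $K$ and $h$ from Theorem \ref{exist}(1). Select $\lceil\sqrt q/3\rceil$ directions, and fix the choices of Proposition \ref{main} on all their free cells. Let $\mathcal T$ be the set of presentations obtained by varying the choices on the other free cells. Then $|\mathcal T|=2^{t(q)}$.

We check that $\mathcal T$ is anchored. If $x\notin G\setminus O$, every arc starting at $x$ is covered by a triangle (a), (b) or (c). So $\beta_x^T$ does not depend on $T$. If $x=(a,y)\in G\setminus O$, then $\beta_x^T$ is independent of $T$ at $x$, at $m_a$, and at $x\bar s$ for every $s\neq0$ in a selected direction. These are at least $\sqrt q+2$ points.

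Proposition \ref{count}(2) now gives the first inequality. The asymptotic bounds follow from $t(q)\sim q^3/48$ and Proposition \ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $K$ and $h$ from Theorem \ref{exist}(2). The existence statement follows from Proposition \ref{main} and Theorem \ref{cmsz}.

To count the groups we bound $\Col(\Pi(K))$. By Bruck's theorem, a proper subplane of a plane of order $m$ has order at most $\sqrt m$; see \cite{HP}. A quadrangle generates a subplane of order at least $2$, and adding a point outside a subplane at least squares the order of the subplane generated. So $\Pi(K)$ is generated by at most $4+\log_2\log_2q$ points, and $|\Col(\Pi(K))|\leq n^{4+\log_2\log_2q}$. By Propositions \ref{count}(1) and \ref{main}, the base $2$ logarithm of the number of quasi-isometry classes is at least
\[ \frac{q(q-1)(q-16)}{48}-O(q^2\log q\,\log\log q).\qedhere \]
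\end{proof}

\section{More examples and other orders}\label{sec:other}

Let $q=p^e\geq5$ and $\Pi=\PG(2,q)$. We use two models. Each consists of a bijection $\lambda$, an abelian group $G\subseteq P$, a subset $S\subseteq G$, and an automorphism $\theta$ of $G$. In both, $\theta$ preserves $S$, and $\theta^3=1$ and $g\,\theta(g)\,\theta^2(g)=1$ for all $g\in G$.

The \emph{Singer model} is the one used in \cite{Loue}. Here $P=G=\F_{q^3}^\times/\F_q^\times$, the set $S$ consists of the classes of trace zero, $\theta(g)=g^q$, and $\lambda(g)=gS$. The automorphism $\theta$ has $\gcd(q-1,q^2+q+1)\leq3$ fixed points.

In the \emph{split model} we use homogeneous coordinates $[x_0:x_1:x_2]$, with indices modulo $3$. Let $G$ be the set of points with no zero coordinate, under coordinatewise multiplication. Put
\[ S=\{x\in G:x_0+x_1+x_2=0\},\qquad\theta[x_0:x_1:x_2]=[x_1:x_2:x_0]. \]
Then $|S|=q-2$. The fixed points of $\theta$ in $S$ are the points $[1:\zeta:\zeta^2]$ with $1+\zeta+\zeta^2=0$, so there are at most two.

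Define homomorphisms $\chi_i:G\to\F_q^\times$ by $\chi_i(x)=x_{i+1}/x_{i+2}$. The points outside $G$ are the three coordinate points $e_i$, and the points $p_i(t)$ with $x_i=0$, $x_{i+1}=t\in\F_q^\times$ and $x_{i+2}=1$. Choose a $\theta$-orbit $\{\rho_0,\rho_1,\rho_2\}\subseteq S$ of length $3$, and put $c_i=-\chi_i(\rho_i)$. For $g\in G$ and $t\in\F_q^\times$, set
\begin{align*}
\lambda(g)&=\Big\{\sum\nolimits_i x_i/g_i=0\Big\}=gS\cup\{p_i(-\chi_i(g)):i=0,1,2\},\\
\lambda(p_i(c_it))&=\{x_{i+1}=tx_{i+2}\}=\{g\in G:\chi_i(g)=t\}\cup\{p_i(t),e_i\},\\
\lambda(e_i)&=\{x_i=0\}=\{p_i(t):t\in\F_q^\times\}\cup\{e_{i+1},e_{i+2}\}.
\end{align*}
This is a bijection from points to lines.

\begin{prop}\label{split}
In the split model, the triangles
\[ \tri{g,\ g\rho_i,\ p_i(c_i\chi_i(g))},\qquad\tri{e_i,\ p_i(c_it),\ p_i(t)},\qquad\tri{e_0,e_1,e_2},\qquad\tri{e_0,e_2,e_1}, \]
for $g\in G$, $t\in\F_q^\times$ and $i\in\Z/3\Z$, cover only arcs. They cover each arc exactly once, except for the arcs $g\to gs$ with $s\in S\setminus\{\rho_0,\rho_1,\rho_2\}$, which they do not cover.
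\end{prop}

\begin{proof}
We have $c_i\chi_i(g)=-\chi_i(g\rho_i)$. So for fixed $i$, the first family covers once each arc $g\to g\rho_i$, each arc from $G$ to a point $p_i(t)$, and each arc from a point $p_i(t)$ to $G$. The second family covers once each of the arcs $e_i\to p_i(t)$, $p_i(c_it)\to p_i(t)$ and $p_i(t)\to e_i$. The last two triangles cover the six arcs $e_i\to e_j$. Comparing with the definition of $\lambda$ gives the result.
\end{proof}

In either model, call a $\theta$-orbit in $S$ \emph{available} if it has length $3$ and, in the split model, is not $\{\rho_0,\rho_1,\rho_2\}$. There are $q/3-O(1)$ available orbits.

\begin{prop}\label{orbits}
Let $\mathcal O$ be a set of available orbits that omits at least $\lceil\sqrt q/3\rceil+1$ of them. For each $\Omega\in\mathcal O$, let $H_\Omega\leq G$ be a subgroup containing $\Omega$. Then
\[ N(q)\geq\frac{2^t-1}{q^9},\qquad\text{where}\quad t=\sum_{\Omega\in\mathcal O}[G:H_\Omega]. \]
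\end{prop}

\begin{proof}
In the split model, start with the triangles of Proposition \ref{split}. In both models it then remains to cover the arcs $g\to gs$, where $s\in S$ is fixed by $\theta$ or lies in an available orbit.

If $\theta(s)=s$, then $s^3=1$, and we use the triangles $\tri{g,gs,gs^2}$. An available orbit $\{u,v,w\}$ satisfies $uvw=1$, so Lemma \ref{flip} applies to it. For an available orbit outside $\mathcal O$, we use one fixed covering, with $C=H=G$. For $\Omega\in\mathcal O$, we use either of the two coverings on each coset of $H_\Omega$.

This gives $2^t$ presentations. At a point outside $G$ they all have the same gluing map. At a point of $G$, their gluing maps agree on at least $3(\lceil\sqrt q/3\rceil+1)>\sqrt q+1$ points. So the family is anchored, and Proposition \ref{count}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose first that $e=1$, so that $q$ is odd, and use the split model. The subgroup $G^2$ of squares has index $4$ and is $\theta$-invariant. The equation $x^2+y^2=-1$ has at least $q-1$ solutions in $\F_q^2$, and at most $4$ of them have $xy=0$. Hence at least $(q-5)/4$ elements $[x^2:y^2:1]$ of $S$ lie in $G^2$, and so do at least $q/12-O(1)$ available orbits.

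Take $H_\Omega=G^2$ for these orbits and $H_\Omega=G$ for the others. Omitting $O(\sqrt q)$ orbits, we get
\[ t\geq\frac q3+3\cdot\frac q{12}-O(\sqrt q)=\frac{7q}{12}-O(\sqrt q). \]
Proposition \ref{orbits} gives the first bound.

Now let $e\geq2$. We choose a $\theta$-invariant subgroup $H$ as follows, let $\mathcal O$ be the set of orbits of length $3$ in $S\cap H$, and take $H_\Omega=H$ for all $\Omega\in\mathcal O$.
\begin{itemize}
\item If $p\geq5$, use the split model with $H=G\cap\PG(2,p)$. Then $|H|=(p-1)^2$ and $|\mathcal O|\geq(p-4)/3$. So $t\geq(q-1)^2/(10p)$.
\item If $p\leq3$ and $3\mid e$, use the split model with $H=G\cap\PG(2,p^3)$. For $p=2$ we have $|H|=49$ and $|\mathcal O|=2$. For $p=3$ we have $|H|=676$ and $|\mathcal O|=8$. So $t\geq(q-1)^2/(29p)$.
\item If $p\leq3$ and $3\nmid e$, use the Singer model, and let $H$ be the image of $\F_{p^3}^\times$. It has order $7$ or $13$. The map $x\mapsto x^q$ generates the Galois group of $\F_{p^3}$ over $\F_p$. Hence $S\cap H$ consists of the $p+1$ classes of trace zero over $\F_p$, and $\theta$ fixes only the identity in $H$. So $|\mathcal O|\geq1$ and $t\geq q^2/13$.
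\end{itemize}
In all cases $|S\cap H|\leq\max(\sqrt q,25)$. For large $q$, we can therefore choose the orbit $\{\rho_0,\rho_1,\rho_2\}$ outside $H$ in the split model, and in both models $\mathcal O$ omits enough available orbits.

In all cases $t\geq(q-1)^2/(29p)$. Since $q^2/p\geq q^{3/2}$, Proposition \ref{orbits} gives $\log_2N(q)\geq q^2/(30p)$ for all sufficiently large $q$.
\end{proof}

\end{document}
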